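# Large values of ζ(σ+it) without zero-density estimates: a short proof of Lamzouri's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lamzouri determined how often $\log|\zeta(\sigma+it)|$ is large, for fixed $1/2<\sigma<1$. We give a short unconditional proof, in the full range and with the same constant. It uses only the simplest approximation to $\zeta$, the mean value theorem for Dirichlet polynomials, and the prime number theorem. A telescoping identity replaces both the zero-density theorem and the approximation of $\log\zeta$ by sums over primes.

## 1. Introduction

Fix $\sigma\in(1/2,1)$. Implied constants depend only on $\sigma$ unless stated otherwise. Put

$$\Phi_T(\tau)=\frac1T\operatorname{meas}\{t\in[T,2T]:\log|\zeta(\sigma+it)|\ge\tau\},$$

$$g(u)=\log I_0(u)=\log\Big(\frac1{2\pi}\int_0^{2\pi}e^{u\cos\theta}\,d\theta\Big),$$

$$G(\sigma)=\int_0^\infty\frac{g(u)}{u^{1+1/\sigma}}\,du,\qquad A(\sigma)=\Big(\frac{\sigma^{2\sigma}}{(1-\sigma)^{2\sigma-1}G(\sigma)^\sigma}\Big)^{\frac1{1-\sigma}}.$$

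**Theorem.** There are $c,\tau_0>0$, depending only on $\sigma$, such that for large $T$, uniformly for $\tau_0\le\tau\le c(\log T)^{1-\sigma}/\log\log T$,

$$\Phi_T(\tau)=\exp\Big(-A(\sigma)\,\tau^{\frac1{1-\sigma}}(\log\tau)^{\frac\sigma{1-\sigma}}\Big(1+O\Big(\frac1{\sqrt{\log\tau}}\Big)\Big)\Big).$$

This contains Lamzouri's main theorem [L, Theorem 1.1], whose error has the additional term $\big(\tau\log\log T/(\log T)^{1-\sigma}\big)^{(\sigma-1/2)/(1-\sigma)}$.

### Previous results

Hattori and Matsumoto [HM] found the constant $A(\sigma)$ for the limiting distribution as $T\to\infty$. Lamzouri obtained the uniform result by extending a method of Granville and Soundararajan [GS]. The form above, without the additional error term, is a case of a theorem of Inoue [I, Theorem 2].

Finer results are also known. Dong [D] gave a higher-order expansion of the exponent. Lamzouri, Lester and Radziwiłł [LLR] showed that $\Phi_T(\tau)$ is asymptotic to the tail of the random Euler product in a slightly shorter range. Endo, Inoue and Mine [EIM] extended that range to $\tau=o((\log T)^{1-\sigma}/\log\log T)$.

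All these proofs go through $\log\zeta$. To obtain high moments they use four steps:

1. a zero-density theorem, to discard those $t$ that are near a zero;
2. an approximation of $\log\zeta$ by a sum over prime powers, by contour integration;
3. high-moment bounds for sums over primes, to shorten that sum or to discard its large values;
4. a computation of the exponential moments of the sum, through smooth numbers [L, D] or a truncated Taylor series [LLR, I, EIM].

They then estimate the resulting main term and pass from moments to tails.

### What is new

The contribution here is the proof, which needs none of steps 1–4. Let $F_k$ be the Dirichlet series of $\zeta^k$ cut off at $\sqrt T$. Then $F_1F_j-F_{j+1}$ has terms only in the range $\sqrt T<n\le T$, so its mean square is tiny. Telescoping shows that $F_k$ can stand in for $\zeta^k$ outside one small set, simultaneously for all $k$ up to a constant multiple of $(\log T)^\sigma$. The $2k$-th moment of $\zeta$ off that set is thus reduced to the mean square of $F_k$.

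This argument is Section 3. Sections 2 and 4 carry out the two steps shared with the earlier proofs, in shortened form and with complete proofs.

### Tools

Let $\mathbb P$ and $\mathbb E$ denote probability and expectation for $t$ uniform in $[T,2T]$, and write $s=\sigma+it$. We quote only three textbook facts.

**(A)** For $T\le t\le2T$, we have $\zeta(s)=\sum_{n\le T}n^{-s}+O(T^{-\sigma})$. See [T, Theorem 4.11].

**(B)** For any complex numbers $a_n$, we have $\mathbb E\big|\sum_{n\le N}a_nn^{-it}\big|^2=(1+O(N/T))\sum_{n\le N}|a_n|^2$. See [IK, Theorem 9.1].

**(C)** For $x\ge2$, we have $\pi(x)=x/\log x+O(x/\log^2x)$.

## 2. A divisor sum

Let $d_k(n)$ be the number of ordered factorizations of $n$ into $k$ positive integers. It is nondecreasing in $k$. Put

$$M_k(\alpha)=\sum_{n\ge1}\frac{d_k(n)^2}{n^{2\alpha}},\qquad M_k=M_k(\sigma).$$

**Lemma** (cf. [L, Corollary 3.4]). Uniformly for integers $k\ge2$ and for $\alpha$ in a fixed compact subset of $(1/2,1)$,

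$$\log M_k(\alpha)=G(\alpha)\frac{(2k)^{1/\alpha}}{\log2k}\Big(1+O\Big(\frac1{\log2k}\Big)\Big).$$

*Proof.* The numbers $g'(u)$ and $g''(u)$ are the mean and variance of $\cos\theta$ under the density proportional to $e^{u\cos\theta}$. Hence $g(0)=g'(0)=0$, and $0<g'(u)\le\min(u,1)$ for $u>0$. Since $1<1/\alpha<2$, all the integrals below converge uniformly in $\alpha$, and $G(\alpha)\asymp1$.

We have $-\log|1-z|=\operatorname{Re}z+O(|z|^2)$ for $|z|\le2^{-1/2}$. So for each prime $p$, Parseval's identity gives

$$\sum_{j\ge0}\frac{d_k(p^j)^2}{p^{2j\alpha}}=\frac1{2\pi}\int_0^{2\pi}|1-p^{-\alpha}e^{i\theta}|^{-2k}\,d\theta=\exp\big(g(2kp^{-\alpha})+O(kp^{-2\alpha})\big).$$

Put $y=(2k)^{1/\alpha}$. Multiplying over $p$, and writing $g$ as the integral of $g'$, we get

$$\log M_k(\alpha)=\sum_pg(2kp^{-\alpha})+O(k)=\int_0^\infty g'(u)\,\pi(yu^{-1/\alpha})\,du+O(k).$$

For every $v>0$,

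$$\pi(yv)=\frac{yv}{\log y}+O\Big(\frac{yv(1+\log^2v)}{\log^2y}\Big).$$

This follows from (C) if $|\log v|\le\frac12\log y$, and from $\pi(x)\le x$ otherwise. Taking $v=u^{-1/\alpha}$ gives

$$\log M_k(\alpha)=\frac y{\log y}\int_0^\infty g'(u)u^{-1/\alpha}\,du+O\Big(\frac y{\log^2y}\Big).$$

By parts, the integral equals $G(\alpha)/\alpha$. Finally, $\alpha\log y=\log2k$. ∎

## 3. High moments by telescoping

Write $\langle z\rangle=\max(1,|z|)$. Then $\langle z^k\rangle=\langle z\rangle^k$ and $|\langle z\rangle-\langle w\rangle|\le|z-w|$.

**Proposition.** For large $T$ there are an integer $K\asymp(\log T)^\sigma$ and a set $\mathcal B\subset[T,2T]$ with $\mathbb P(\mathcal B)\le1/M_{2K}$, such that the function

$$V(t)=\begin{cases}\log\langle\zeta(s)\rangle,&t\notin\mathcal B,\\0,&t\in\mathcal B\end{cases}$$

satisfies $\mathbb E\,e^{2kV}\asymp M_k$ uniformly for integers $1\le k\le K$.

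*Proof.* **Choice of $K$.** For a large integer $K$ put $\delta=1/\log K$, so that $K^{1/(\sigma-\delta)}\ll K^{1/\sigma}$. By the Lemma there is $C=C(\sigma)>0$ such that, for all large $K$,

$$K^4M_{2K}\,M_K(\sigma-\delta)\le\exp(C\delta K^{1/\sigma}).$$

Take $K=\lfloor(C^{-1}\log T)^\sigma\rfloor$. The right side is then at most $T^\delta$, so

$$\Delta:=\sum_{n>\sqrt T}\frac{d_K(n)^2}{n^{2\sigma}}\le T^{-\delta}M_K(\sigma-\delta)\le\frac1{K^4M_{2K}}.\tag{1}$$

**The exceptional set.** Define

$$F_k=\sum_{n\le\sqrt T}\frac{d_k(n)}{n^s},\qquad R_0=\zeta(s)-F_1,\qquad R_j=F_1F_j-F_{j+1}\quad(1\le j<K).$$

Since $d_i*d_j=d_{i+j}$, the coefficient of $n^{-s}$ in $F_iF_j$ lies between $0$ and $d_{i+j}(n)$. It equals $d_{i+j}(n)$ for $n\le\sqrt T$ and vanishes for $n>T$. Therefore (B) gives

$$\mathbb E|F_k^2|^2\ll M_{2K}\quad(1\le k\le K),\qquad\mathbb E|R_j|^2\ll\Delta\quad(0\le j<K).\tag{2}$$

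For $j=0$ we have also used (A) and the trivial bound $T^{-2\sigma}\le\Delta$.

Let $\mathcal B$ be the set where $|R_j|>1/(2K)$ for some $0\le j<K$. By Chebyshev's inequality, $\mathbb P(\mathcal B)\ll K^3\Delta$. So (1) gives $\mathbb P(\mathcal B)\le1/M_{2K}$ for large $T$.

**Telescoping.** Let $1\le k\le K$ and $t\notin\mathcal B$. Then

$$|F_1^k-F_k|=\Big|\sum_{j=1}^{k-1}F_1^{\,k-1-j}R_j\Big|\le\tfrac12\langle F_1\rangle^k,$$

so $\langle F_k\rangle\asymp\langle F_1\rangle^k$. The bound on $R_0$ shows that $\langle\zeta(s)\rangle/\langle F_1\rangle$ is within $1/(2K)$ of $1$, so also $\langle\zeta(s)\rangle^k\asymp\langle F_1\rangle^k$. Hence, for every $t\in[T,2T]$ and with absolute constants,

$$e^{2kV}\asymp1+|F_k|^2\,\mathbf 1_{\mathcal B^c}.\tag{3}$$

**Taking means.** By the Cauchy–Schwarz inequality and (2),

$$\mathbb E\big(|F_k|^2\mathbf 1_{\mathcal B}\big)\ll\big(M_{2K}\,\mathbb P(\mathcal B)\big)^{1/2}\le1.$$

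So (3) gives $\mathbb E\,e^{2kV}\asymp1+\mathbb E|F_k|^2$. By (B),

$$\mathbb E|F_k|^2=\big(1+O(T^{-1/2})\big)\big(M_k+O(\Delta)\big).$$

Since $M_k\ge1$ and $\Delta\to0$, the Proposition follows. ∎

## 4. Proof of the Theorem

Put $a=1/\sigma\in(1,2)$ and $G=G(\sigma)$. The Lemma and the Proposition give

$$\log\mathbb E\,e^{\lambda V}=\frac{G\lambda^a}{\log\lambda}\Big(1+O\Big(\frac1{\log\lambda}\Big)\Big)\qquad(4\le\lambda\le2K)\tag{4}$$

for even integers $\lambda$. Since $V\ge0$, the left side is nondecreasing in $\lambda$. Comparing with the neighbouring even integers extends (4) to all real $\lambda$ in this range.

Given a large $\tau$, let $m$ be the large solution of $\tau=aGm^{a-1}/\log m$. Put $H=Gm^a/\log m$, so that $m\tau=aH$. Taking logarithms gives $\log m=\frac\sigma{1-\sigma}\log\tau+O(\log\log\tau)$, and therefore

$$m=\Big(\frac{\sigma^2\,\tau\log\tau}{(1-\sigma)G}\Big)^{\frac\sigma{1-\sigma}}\Big(1+O\Big(\frac{\log\log\tau}{\log\tau}\Big)\Big).\tag{5}$$

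It follows that

$$(a-1)H=(1-\sigma)m\tau=A(\sigma)\,\tau^{\frac1{1-\sigma}}(\log\tau)^{\frac\sigma{1-\sigma}}\Big(1+O\Big(\frac{\log\log\tau}{\log\tau}\Big)\Big).$$

So, writing $\eta=1/\log\tau$, it suffices to prove

$$\Phi_T(\tau)=\exp\big(-H(a-1+O(\sqrt\eta))\big).\tag{6}$$

In the range of the Theorem we have $\tau\log\tau\le c(\log T)^{1-\sigma}$. If $c$ is small enough, (5) gives $m\le K$. Then (4) yields

$$\mathbb E\,e^{xmV}=\exp\big(H(x^a+O(\eta))\big)\qquad(1\le x\le2).\tag{7}$$

**Upper bound.** By Markov's inequality and (7),

$$\mathbb P(V\ge\tau)\le e^{-m\tau}\,\mathbb E\,e^{mV}=\exp\big(-H(a-1+O(\eta))\big).$$

Also $\mathbb E\,e^{mV}\ll M_K\le M_{2K}$, so $\mathbb P(\mathcal B)\le\exp(-H(1+O(\eta)))$. Since $a-1<1$ and $\Phi_T(\tau)\le\mathbb P(V\ge\tau)+\mathbb P(\mathcal B)$, the upper bound in (6) follows.

**Lower bound.** Let $\varepsilon=C_1\sqrt\eta$, where the constant $C_1=C_1(\sigma)$ is chosen below. Taking $\tau_0$ large ensures $\varepsilon\le1/2$. Put $\tau'=(1+2\varepsilon)\tau$. Pointwise,

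$$e^{(1+\varepsilon)mV}\le e^{\varepsilon m\tau}e^{mV}+e^{-\varepsilon m\tau'}e^{(1+2\varepsilon)mV}+e^{(1+\varepsilon)m\tau'}\mathbf 1_{V>\tau}.\tag{8}$$

Indeed, the three terms cover the cases $V\le\tau$, $V\ge\tau'$ and $\tau<V<\tau'$ respectively.

For $0\le u\le1$, Taylor's theorem gives

$$1+au+\tfrac{a-1}4u^2\le(1+u)^a\le1+au+\tfrac a2u^2.$$

In particular, $(1+2\varepsilon)^a-a\varepsilon(1+2\varepsilon)\le1+a\varepsilon$. By (7) and $m\tau=aH$, each of the first two terms on the right of (8) therefore has mean at most

$$\exp\big(H(1+a\varepsilon+O(\eta))\big).$$

The left side of (8) has mean at least

$$\exp\big(H(1+a\varepsilon+\tfrac{a-1}4C_1^2\eta-O(\eta))\big).$$

These implied constants do not depend on $C_1$, and $H\eta\to\infty$ as $\tau\to\infty$. Fix $C_1$ large enough that each of the two terms contributes at most a quarter of the mean of the left side. Then

$$\mathbb P(V>\tau)\ge\tfrac12e^{-(1+\varepsilon)m\tau'}\,\mathbb E\,e^{(1+\varepsilon)mV}=\exp\big(-H(a-1+O(\varepsilon))\big).$$

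Finally, $V>\tau>0$ implies $\log|\zeta(s)|>\tau$. This proves (6), and with it the Theorem. ∎

## 5. Remarks

**Dirichlet $L$-functions.** The same proof gives the same formula for the proportion of nonprincipal characters $\chi$ modulo a large prime $q$ with $\log|L(\sigma,\chi)|\ge\tau$ (cf. [L, Theorem 4.5]). Take $T=q-1$, replace $n^{-it}$ by $\chi(n)$, and average over all $\chi$ modulo $q$. For $N\le T$, fact (B) holds exactly, by orthogonality. In place of (A), the Pólya–Vinogradov bound $\sum_{n\le x}\chi(n)\ll\sqrt q\log q$ gives

$$L(\sigma,\chi)=\sum_{n\le T}\chi(n)n^{-\sigma}+O(q^{1/2-\sigma}\log q)\qquad(\chi\ne\chi_0).$$

Put $\chi_0$ into $\mathcal B$. Since $\Delta\ge\sum_{n>\sqrt T}n^{-2\sigma}\gg q^{1/2-\sigma}$, both the mass of $\chi_0$ and the square of the error term are $O(\Delta)$. Nothing else changes.

**Scope.** We do not reprove the finer asymptotics of [D, LLR, EIM]. Nor do we treat the companion results in [L] on $\arg\zeta$, on small values, and on the other families.

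**Sources of ideas.**

- Removing a small set before taking high moments is an idea from [R] and [LLR]. A more precise form of the Proposition, for complex exponents, is stated in [LLR, §2] and proved there by steps 1–4.
- The cancellation in $F_1F_j-F_{j+1}$ is of the kind that makes a classical mollifier work. Radziwiłł and Soundararajan [RS] used mollifiers to avoid zeros in Selberg's central limit theorem.
- Using $\zeta^k$ and $d_k(n)$ to detect large values is classical; see [T, Chapter VIII].
- Inequality (1) is Rankin's trick. Lamzouri applies it to a tail of the same series, for another purpose, in [L, §7].
- Section 4 is Cramér's tilting argument, as used in [GS] and [L], condensed into inequality (8).
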